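\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{lem}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
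\newcommand{\dd}{\mathrm{d}}
\newcommand{\hc}{\mathrm{h.c.}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lN}{\lambda_N}
\newcommand{\ad}{a^\dagger}
\newcommand{\chiN}{\chi^{\le N}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{Corrections to Bogoliubov Dynamics\\ as Limits of Rescaled Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short, self-contained proof of the theorem of Bo{\ss}mann, Petrat, Pickl and Soffer that the dynamics of $N$ mean-field bosons has a norm expansion to all orders in $N^{-1/2}$. Each correction is obtained as the limit of the rescaled error of the preceding order. One Gronwall inequality, for an equation with bounded generator, then yields the existence of the corrections, their moment bounds and the error estimate together. No prior knowledge of the Bogoliubov time evolution is needed. The argument also requires fewer moments of the initial state and gives better constants.
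\end{abstract}

\noindent\textbf{MSC class:} 35Q40, 35Q55, 81Q05, 82C10

\section{Introduction}

Let $N\ge2$ bosons in $\R^d$, $d\geq1$, interact through a bounded potential $v$ with mean-field coupling. Their wave function $\Psi^N(t)=\e^{-\ii tH^N}\Psi^N(0)$ is governed by
\begin{equation}
H^N=\sum_{j=1}^N(-\Delta_j)+\lN\sum_{i<j}v(x_i-x_j),\qquad \lN=\frac1{N-1}.
\end{equation}
If nearly all particles initially share one orbital, they continue to do so, and the orbital follows the Hartree equation \cite{Hepp,GV79,RS}. The remaining particles are described by a Fock space vector $\chiN(t)$ \cite{LNSS}, which converges in norm to a solution of the Bogoliubov equation \cite{LNS}; see also \cite{GMM,MPP,NN}.

Bo{\ss}mann, Petrat, Pickl and Soffer \cite[Theorem~1]{BPPS} extended this approximation to all orders. They showed that an expansion of the form
\begin{equation}\label{eq:intro}
\Big\|\chiN(t)-\sum_{\ell=0}^a\lN^{\ell/2}\chi_\ell(t)\Big\|_{\cF^{\le N}}\lesssim\e^{C(a)|t|}\lN^{(a+1)/2},
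\end{equation}
with coefficients $\chi_\ell$ independent of $N$, propagates from $t=0$ to all times. The hypothesis at $t=0$ is met by the ground state and suitable excited states of a trapped gas \cite{BPS}.

Most of their proof is spent on the limiting dynamics. The Bogoliubov equation is solved by the quadratic form method of \cite{LNS}. Its propagator is identified as a Bogoliubov transformation, whose coefficients and action on the number operator are estimated. Moment bounds for the $\chi_\ell$ are then read off from an iterated Duhamel formula. Only after this is the expansion compared with $\chiN(t)$.
\medskip

Our proof (Theorem~\ref{thm:main}) needs none of these preparations. Put $\eps=\lN^{1/2}$. In a frame that moves with the Hartree flow, the excitations obey an equation $\ii\partial_t\psi=G_N\psi$ with a \emph{bounded} generator. Starting from its solution $r^N_0$ with a fixed initial value, we set
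\begin{equation}\label{eq:recursion}
\xi_\ell:=\lim_{N\to\infty}r^N_\ell,\qquad r^N_{\ell+1}:=\frac{r^N_\ell-\xi_\ell}{\eps}.
\end{equation}
Every $r_\ell^N$ solves the same equation as $r_0^N$, with a source built from $\xi_0,\dots,\xi_{\ell-1}$. A weighted Gronwall estimate for $G_N$ therefore bounds it uniformly in $N$. This bound serves two purposes. At fixed $N$ it is the error estimate of order $\ell-1$, and in the limit $N\to\infty$ it is the moment bound for $\xi_\ell$ that the next order requires. The Bogoliubov propagator comes out of the case $\ell=0$.

The explicit Taylor remainder estimates of \cite[Appendix~C]{BPPS} are also unnecessary: it suffices that the Taylor coefficients of $\sqrt{1-x}$ are absolutely summable. Apart from the algebra needed to write down $G_N$, the whole argument is contained in Section~\ref{sec:proofs}. We do not revisit the formulas for correlation functions and reduced densities in \cite{BPPS}, for which Bogoliubov transformations remain the natural tool.
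\medskip

We close with related work and the origin of our tools. The setting and the equations for the $\chi_\ell$ are those of \cite{BPPS}; see \cite{Bos,BLMP} for reviews. The closest later result is due to Falconi, Leopold, Mitrouskas and Petrat \cite{FLMP}. They treat the regularized Nelson model, likewise starting from a well-posedness theory for the Bogoliubov equation and an iterated Duhamel formula. Their expansion of the propagator is the analogue of our Proposition~\ref{prop:main}. Earlier expansions to all orders are found in \cite{BPaPS,PP} and, for coherent initial states, in the work of Ginibre and Velo \cite{GV80}, who proved Borel summability for bounded potentials.

The excitation map and its generator come from \cite{LNSS,LNS}. Controlling powers of the number operator by a commutator and Gronwall's lemma is a standard method \cite{RS,MPP}, of which Lemma~\ref{lem:gronwall} is a version; see \cite{GRD} for exponential weights. The interaction picture and approximation by dynamics with a particle number cutoff are also classical, cf.\ \cite{GV79}. Our contribution is to let the recursion \eqref{eq:recursion} take the place of a separate analysis of the limiting equations.

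\subsection*{Notation}
\begin{itemize}
\item $\fH=L^2(\R^d)$, and $\cF$ is the bosonic Fock space over $\fH$, with vacuum $\Omega$, number operator $\cN$ and creation and annihilation operators $\ad,a$. The $n$-particle component of $\psi$ is $\psi^{(n)}$. We write $P_M$ for the projection onto $\cF^{\le M}=\{\cN\le M\}$, and $\norm{\psi}_{\cF^{\le M}}=\norm{P_M\psi}$.
\item A \emph{band matrix} $A$ is a family of bounded blocks $A_{mn}$, mapping the $n$-particle sector to the $m$-particle sector, with $A_{mn}=0$ for $|m-n|>2$. Splitting it into five diagonals gives $\norm A\le5\sup_{m,n}\norm{A_{mn}}$.
\item $\eps=\lN^{1/2}$ throughout. The letter $C$ without argument or index denotes numerical constants.
\end{itemize}

\section{Preliminaries}

\subsection{Framework}

\begin{assumption}\label{ass:v}
The potential $v:\R^d\to\R$ is bounded and even, and $\varphi(0)\in\fH$ is normalized.
\end{assumption}

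The condensate solves the Hartree equation
\begin{equation}
\ii\partial_t\varphi=h(t)\varphi,\qquad h(t)=-\Delta+V_t-\mu_t,\qquad V_t=v*|\varphi(t)|^2,\qquad \mu_t=\tfrac12\langle\varphi(t),V_t\varphi(t)\rangle.
\end{equation}
The nonlinearity is locally Lipschitz on $\fH$ and the norm is conserved, so there is a unique global mild solution. Since $h(t)+\Delta$ is bounded and norm continuous, $h(t)$ generates strongly continuous unitaries $u(t)$ with $u(0)=1$ and $u(t)\varphi(0)=\varphi(t)$. We set $\Gamma(t)=\bigoplus_nu(t)^{\otimes n}$.

Let $\cF_{\perp\varphi(t)}\subset\cF$ be the Fock space over $\{\varphi(t)\}^\perp$. Sorting a symmetric $N$-body function by the number of particles outside the condensate gives the orthogonal decomposition
\begin{equation}\label{eq:decomp}
\Psi=\sum_{n=0}^N\varphi(t)^{\otimes(N-n)}\otimes_s\chi^{(n)}=\sum_{n=0}^N\frac{\ad(\varphi(t))^{N-n}}{\sqrt{(N-n)!}}\,\chi^{(n)}.
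\end{equation}
It defines a unitary map $\fU_{N,t}:\Psi\mapsto\chi$ onto $P_N\cF_{\perp\varphi(t)}$, and we put $\chiN(t)=\fU_{N,t}\Psi^N(t)$.

For a bounded operator $T:\fH^{\otimes j}\to\fH^{\otimes i}$, let
\[
\Op(T)=\int T(x_1,\dots,x_i;y_1,\dots,y_j)\,\ad_{x_1}\cdots\ad_{x_i}a_{y_1}\cdots a_{y_j}\,\dd x\,\dd y .
\]
This operator maps the sector $n\ge j$ to the sector $m=n-j+i$. It acts there as $\frac{\sqrt{n!\,m!}}{(n-j)!}\,T\otimes1$ followed by symmetrization, and it vanishes on lower sectors. Hence
\begin{equation}\label{eq:wick}
\norm{\Op(T)\psi^{(n)}}\le\norm T\,(n+i)^{(i+j)/2}\norm{\psi^{(n)}}.
\end{equation}

\subsection{Excitation Hamiltonian}

Suppressing the time, let $q=1-|\varphi\rangle\langle\varphi|$ and $W(x,y)=v(x-y)-V(x)-V(y)+2\mu$. Let $K$ be the operator with kernel $\varphi(x)v(x-y)\overline{\varphi(y)}$, and define
\begin{align*}
K_1&=qKq,& K_2&=(q\otimes q)\big[v(x-y)\varphi(x)\varphi(y)\big],\\
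K_3f&=(q\otimes q)W(\varphi\otimes qf),& K_4&=(q\otimes q)W(q\otimes q).
\end{align*}
All four are continuous in $t$ and have norm at most $4\norm v_\infty$. Set $\bK_j=\Op(K_j)$ for $j=1,3$ and $\bK_j=\frac12\Op(K_j)$ for $j=2,4$. For a real parameter $z$, consider
\begin{equation}\label{eq:I}
\begin{split}
\bI(z)={}&\bK_1\big(1-z^2(\cN-1)\big)+z^2\,\bK_4\\
&+\Big(\bK_2\sqrt{1-z^2(\cN-1)}\sqrt{1-z^2\cN}+z\,\bK_3\sqrt{1-z^2(\cN-1)}+\hc\Big).
\end{split}
\end{equation}
Each block of $\bI(z)$ is analytic near $z=0$. Its Taylor coefficients define band matrices $\bI^{(k)}$ through $\bI(z)=\sum_kz^k\bI^{(k)}$. The operators
\[
\bH^{(0)}=\dd\Gamma(h)+\bI^{(0)},\qquad \bH^{(k)}=\bI^{(k)}\quad(k\ge1)
\]
are exactly the ones listed in \cite[Lemma~2.1]{BPPS}. In particular, $\bH^{(0)}=\dd\Gamma(h)+\bK_1+\bK_2+\bK_2^*$ is the Bogoliubov Hamiltonian and $\bH^{(1)}=\bK_3+\bK_3^*$. We will not need formulas for the others.

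Let $\bI_N$ have the blocks $\bI(\eps)_{mn}$ for $m,n\le N$, and zero blocks otherwise. All radicands that occur in these blocks lie in $[0,2]$. We pass to the moving frame by setting
\begin{equation}
G_N(t)=\Gamma(t)^*\,\bI_N(t)\,\Gamma(t),\qquad G^{(k)}(t)=\Gamma(t)^*\,\bI^{(k)}(t)\,\Gamma(t).
\end{equation}
The operator $G_N(t)$ is bounded, self-adjoint and strongly continuous in $t$, so it generates a unitary propagator $U_N(t,s)$. Both $G_N$ and $U_N$ commute with $P_M$ for $M\ge N$ and leave $\cF_{\perp\varphi(0)}$ invariant. The following known identity \cite{LNS} is derived in Appendix~\ref{app}.

\begin{lem}\label{lem:frame}
For all $t\in\R$ we have $\chiN(t)=\Gamma(t)U_N(t,0)\chiN(0)$.
\end{lem}

Equations involving band matrices are read sector by sector. Thus a \emph{solution} of $\ii\partial_t\psi=A(t)\psi+f$ is a locally bounded map $\psi:\R\to\cF$ whose components are $C^1$ and satisfy the equation. An equation for $\chi$ that contains $\dd\Gamma(h)$ is understood in the usual mild sense, that is, as the corresponding equation for $\Gamma(t)^*\chi(t)$.

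\subsection{Assumptions}

Recall that a Bogoliubov transformation of $\cF_{\perp\varphi(0)}$ is a unitary $\cU_0$ with
\begin{equation}\label{eq:bog}
\cU_0\,a(f)\,\cU_0^*=a(Xf)+\ad(Yf),\qquad\norm{Xf}^2=\norm f^2+\norm{Yf}^2\qquad(f\perp\varphi(0)),
\end{equation}
where $X$ is a bounded invertible operator on $\{\varphi(0)\}^\perp$ and $Y$ is antilinear and Hilbert--Schmidt. The next hypothesis is \cite[Assumption~2]{BPPS}, without the restrictions on degree and parity imposed there.

\begin{assumption}\label{ass:data}
Let $a\in\N_0$. There are $C_0\ge1$ and vectors $\chi_0(0),\dots,\chi_a(0)\in\cF_{\perp\varphi(0)}$, all independent of $N$, such that
\[
\Big\|\chiN(0)-\sum_{\ell=0}^a\lN^{\ell/2}\chi_\ell(0)\Big\|_{\cF^{\le N}}\le C_0\lN^{(a+1)/2}.
\]
Here $\chi_0(0)=\cU_0\,\ad(f_1)\cdots\ad(f_\nu)\Omega$ for a Bogoliubov transformation $\cU_0$ and orthonormal $f_1,\dots,f_\nu\perp\varphi(0)$, $\nu\ge0$. For $\ell\ge1$, the vector $\chi_\ell(0)$ is a finite sum of terms $\Op(T)\chi_j(0)$ with $j<\ell$ and $T$ bounded.
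\end{assumption}

The special form of these vectors enters only through the following fact, proved in Section~\ref{sec:data}.

\begin{lem}\label{lem:data}
Under Assumption~\ref{ass:data}, there is $\beta>0$ such that $\chi_\ell(0)\in\cD(\e^{\beta\cN})$ for $0\le\ell\le a$.
\end{lem}

\section{Results: Norm Approximation to Any Order}

\begin{definition}\label{def:chi}
The corrections $\chi_0(t),\dots,\chi_a(t)$ are the solutions of
\begin{equation}\label{eq:hierarchy}
\ii\partial_t\chi_\ell=\bH^{(0)}\chi_\ell+\sum_{k=1}^\ell\bH^{(k)}\chi_{\ell-k},\qquad 0\le\ell\le a,
\end{equation}
with the given initial values $\chi_\ell(0)$.
\end{definition}

Their existence and uniqueness are part of what we prove. We first expand the evolution of a single vector. From now on $\kappa=C\norm v_\infty$ is the constant of Lemma~\ref{lem:gronwall}.

\begin{proposition}\label{prop:main}
Let Assumption~\ref{ass:v} hold, let $p\in\N$ and $\xi\in\cD(\cN^{3p/2})$. The system
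\begin{equation}\label{eq:xi}
\ii\partial_t\xi_\ell=\sum_{k=0}^\ell G^{(k)}\xi_{\ell-k},\qquad\xi_\ell(0)=\delta_{\ell0}\,\xi,\qquad0\le\ell<p,
\end{equation}
has a unique solution, and $\norm{\cN^{3(p-\ell)/2}\xi_\ell(t)}$ is locally bounded. For all $N\ge2$ and $t\in\R$,
\begin{equation}\label{eq:prop}
\Big\|U_N(t,0)\xi-\sum_{\ell<p}\lN^{\ell/2}\xi_\ell(t)\Big\|\le\lN^{p/2}\big(\e^{2\kappa p|t|}-1\big)M_p(\xi),
\end{equation}
where $M_p(\xi):=(4p)^{p/2}\norm{(1+\cN/p)^{3p/2}\xi}$.
\end{proposition}

The main theorem follows from this by linearity.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass:v} hold, let $a\in\N_0$, and let $\chi_j(0)\in\cF_{\perp\varphi(0)}\cap\cD(\cN^{3(a+1-j)/2})$ for $0\le j\le a$.
\begin{enumerate}
\item The system \eqref{eq:hierarchy} has a unique solution, and $\chi_\ell(t)\in\cF_{\perp\varphi(t)}$. The operator $\bH^{(0)}(t)$ generates a unique unitary propagator $\cU(t,s)$, and
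\begin{equation}\label{eq:duhamel}
\chi_\ell(t)=\cU(t,0)\chi_\ell(0)-\ii\sum_{k=1}^\ell\int_0^t\cU(t,s)\,\bH^{(k)}(s)\chi_{\ell-k}(s)\,\dd s.
\end{equation}
\item Define $\Psi^N_\ell(t)=\sum_{n=0}^N\varphi(t)^{\otimes(N-n)}\otimes_s\chi_\ell^{(n)}(t)$ and
\begin{equation}\label{eq:error}
\cE_N(t):=\Big\|\chiN(t)-\sum_{\ell=0}^a\lN^{\ell/2}\chi_\ell(t)\Big\|_{\cF^{\le N}}=\Big\|\Psi^N(t)-\sum_{\ell=0}^a\lN^{\ell/2}\Psi^N_\ell(t)\Big\|.
\end{equation}
With $A_a:=\sum_{j=0}^aM_{a+1-j}(\chi_j(0))$, we have for all $N\ge2$ and $t\in\R$
\begin{equation}\label{eq:main}
\cE_N(t)\le\cE_N(0)+A_a\big(\e^{2\kappa(a+1)|t|}-1\big)\lN^{(a+1)/2}.
\end{equation}
\item Under Assumption~\ref{ass:data}, the conditions on the $\chi_j(0)$ are satisfied, and there is a constant $C(a)$, independent of $N$ and $t$, such that
\[
\cE_N(t)\le C_0\,\e^{C(a)|t|}\lN^{(a+1)/2}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}\leavevmode
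\begin{enumerate}
\item Part (c) is \cite[Theorem~1]{BPPS}. The factor $C_0$ and the modulus of $t$ are not displayed there, but are needed at $t=0$ and for $t<0$. Formula \eqref{eq:duhamel} is the definition of the corrections in that paper. There $\cU(t,s)$ is written $\cU_{\mathcal V(t,s)}$, after the Bogoliubov map it implements, and its phase is fixed by being the propagator of $\bH^{(0)}$.

\item We need $3(a+1-j)$ moments of $\cN$ in the state $\chi_j(0)$, compared with $4a+4$ in \cite[Remark~3.3]{BPPS}. The exponential rate in \eqref{eq:main} is linear in $a+1$, where the rate given in that remark is quadratic. We also do not need $\varphi(0)\in H^1$ or large $N$.

\item The constants are good enough for optimal truncation. Let $\chiN(0)=P_N\xi$ with $\xi\in\cD(\e^{\beta\cN})$, and take $\chi_j(0)=\delta_{j0}\xi$. With $c_\beta=\sup_{x\ge0}(1+x)^{3/2}\e^{-\beta x}$ and $p=a+1$, the bound \eqref{eq:main} gives
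\[
\cE_N(t)\le\big(4c_\beta^2\,\e^{4\kappa|t|}\,p\,\lN\big)^{p/2}\norm{\e^{\beta\cN}\xi}.
\]
For $p=\lfloor(N-1)\e^{-4\kappa|t|-1}/(4c_\beta^2)\rfloor\ge1$ this is at most $\e^{-p/2}\norm{\e^{\beta\cN}\xi}$, which is exponentially small in $N$ at fixed $t$.
\end{enumerate}
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Auxiliary Estimates}

Define the rescaled remainders of the generator, which depend on $N$ and $t$, by
\begin{equation}\label{eq:R}
R_0=G_N,\qquad R_k=G^{(k)}+\eps R_{k+1}.
\end{equation}
Equivalently, $\eps^kR_k=G_N-\sum_{j<k}\eps^jG^{(j)}$.

\begin{lem}\label{lem:blocks}
For all $k\ge0$, $N\ge2$ and $t\in\R$, the $(m,n)$ blocks of $R_k$ and $G^{(k)}$ have norm at most $C\norm v_\infty(n+1)^{k/2+1}$.
\end{lem}

\begin{proof}
Conjugation by $\Gamma(t)$ does not change the norm of a block. Fix $m,n$ with $|m-n|\le2$ and put $\rho=(n+1)^{-1/2}$. By \eqref{eq:wick}, the $(m,n)$ blocks of $\bK_1$, $\bK_2$, $\rho\bK_3$, $\rho^2\bK_4$ and of their adjoints are bounded by $C\norm v_\infty(n+1)$. In \eqref{eq:I} each of them is multiplied by at most two factors $\sqrt{1-z^2\nu}$ with $|\nu|\le n+1$. The moduli of the Taylor coefficients of $\sqrt{1-x}$ sum to $2$. Hence the series for $\bI(z)_{mn}$ converges for $|z|\le\rho$, and
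\begin{equation}\label{eq:series}
\sum_{j\ge0}\rho^j\norm{G^{(j)}_{mn}}\le L,\qquad\norm{(G_N)_{mn}}\le L,\qquad L:=C\norm v_\infty(n+1).
\end{equation}
For the second inequality, note that the block vanishes unless $m,n\le N$, in which case $\eps\le\sqrt3\rho$ and the square roots are at most $\sqrt2$. The first inequality gives the claim for $G^{(k)}$.

If $\eps\le\rho$, then $n\le N-2$ and $m\le N$. Thus $\eps^k(R_k)_{mn}$ is the tail $\sum_{j\ge k}\eps^jG^{(j)}_{mn}$, whose norm is at most $L(\eps/\rho)^k$. If $\eps>\rho$, then $(G_N)_{mn}$ and $\sum_{j<k}\eps^jG^{(j)}_{mn}$ each have norm at most $L(\eps/\rho)^k$. In both cases $\norm{(R_k)_{mn}}\le2L\rho^{-k}$.
\end{proof}

For fixed $p\in\N$, we use the norms $\norm\psi_b:=\norm{(1+\cN/p)^b\psi}$.

\begin{lem}\label{lem:gronwall}
There is a constant $\kappa=C\norm v_\infty$ such that the following holds for all $p\in\N$, $|b|\le3p/2$ and $N\ge2$.
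\begin{enumerate}
\item For $k\geq0$, both $\norm{R_k\psi}_b$ and $\norm{G^{(k)}\psi}_b$ are at most $\kappa\,p^{k/2+1}\norm\psi_{b+k/2+1}$.
\item Every solution of $\ii\partial_t\psi=G_N\psi+f$ satisfies
\[
\norm{\psi(t)}_b\le\e^{\kappa p|t|}\norm{\psi(0)}_b+\Big|\int_0^t\e^{\kappa p|t-s|}\norm{f(s)}_b\,\dd s\Big|.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $w_n=(1+n/p)^b$ and $w=(1+\cN/p)^b$. For $|m-n|\le2$,
\[
\Big|\log\frac{w_m}{w_n}\Big|\le\frac{3p}{p+\min\{m,n\}}\le\min\Big\{3,\frac{9p}{n+1}\Big\},
\quad\text{so}\quad
\frac{w_m}{w_n}\le\e^3,\quad\Big|\frac{w_m}{w_n}-1\Big|\le\frac{9\e^3p}{n+1}.
\]
Part (a) follows from the bound on $w_m/w_n$, Lemma~\ref{lem:blocks} and $n+1\le p(1+n/p)$.

The bound on $w_m/w_n-1$ and Lemma~\ref{lem:blocks} with $k=0$ show that $\norm{wG_Nw^{-1}-G_N}\le\kappa p$. For $M\ge N$, the function $y=wP_M\psi$ is $C^1$ and solves $\ii\partial_ty=wG_Nw^{-1}y+wP_Mf$. Since $G_N$ is self-adjoint,
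\[
\big|\partial_t\norm y^2\big|\le2\kappa p\norm y^2+2\norm y\norm f_b.
\]
Apply Gronwall's lemma and let $M\to\infty$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:data}}\label{sec:data}

Let $\Phi=\cU_0\Omega$ and $S=YX^{-1}$. By \eqref{eq:bog}, $S$ is Hilbert--Schmidt, $\norm S^2\le1-\norm X^{-2}<1$, and $a(g)\Phi^{(n+2)}=-\ad(Sg)\Phi^{(n)}$ for all $g\perp\varphi(0)$. Take squared norms and sum over $g$ in an orthonormal basis. The commutation relations give
\[
(n+2)\norm{\Phi^{(n+2)}}^2\le\big(n\norm S^2+\norm S_{\mathrm{HS}}^2\big)\norm{\Phi^{(n)}}^2,
\]
so $\norm{\Phi^{(n)}}$ decays exponentially. By \eqref{eq:wick}, every $\Op(T)$ preserves exponential decay. This covers $\chi_0(0)=\prod_j(\ad(Xf_j)+a(Yf_j))\Phi$ and then, inductively, every $\chi_\ell(0)$.\qed

\subsection{Proof of Proposition \ref{prop:main}}

Put
\[
b_\ell=\tfrac32(p-\ell),\qquad B_\ell(t)=(4p)^{\ell/2}\,\e^{2\kappa p|t|}\norm\xi_{b_0},\qquad r_0^N(t)=U_N(t,0)\xi.
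\]
We carry out the recursion \eqref{eq:recursion}. The induction hypothesis at level $\ell\le p$ has two parts. First, $\xi_0,\dots,\xi_{\ell-1}$ solve their equations in \eqref{eq:xi} and obey $\norm{\xi_j(t)}_{b_j}\le B_j(t)$. Second, for every $N$, the function $r^N_\ell$ solves
\begin{equation}\label{eq:r}
\ii\partial_tr^N_\ell=R_0\,r^N_\ell+\sum_{k=1}^\ell R_k\,\xi_{\ell-k},\qquad r^N_\ell(0)=\delta_{\ell0}\,\xi.
\end{equation}
For $\ell=0$ this holds by definition.
\medskip

\noindent\textbf{Step 1: the bound.} For $k\ge1$ we have $b_\ell+\frac k2+1\le b_{\ell-k}$. By Lemma~\ref{lem:gronwall}(a), the source in \eqref{eq:r} therefore satisfies
\[
\sum_{k=1}^\ell\norm{R_k\xi_{\ell-k}}_{b_\ell}\le\kappa p\sum_{k=1}^\ell p^{k/2}B_{\ell-k}=\kappa pB_\ell\sum_{k=1}^\ell2^{-k}\le\kappa pB_\ell.
\]
Lemma~\ref{lem:gronwall}(b) now gives, uniformly in $N$,
\begin{equation}\label{eq:bound}
\norm{r^N_\ell(t)}_{b_\ell}\le\big(\delta_{\ell0}\,\e^{-\kappa p|t|}+1-\e^{-\kappa p|t|}\big)B_\ell(t)\le B_\ell(t).
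\end{equation}

\noindent\textbf{Step 2: the limit.} Let $\ell<p$, and let primes refer to a second particle number $N'$. The difference $D=r_\ell^N-r_\ell^{N'}$ vanishes at $t=0$ and solves
\[
\ii\partial_tD=G_ND+(R_0-R_0')\,r^{N'}_\ell+\sum_{k=1}^\ell(R_k-R_k')\,\xi_{\ell-k}.
\]
By \eqref{eq:R}, $R_k-R_k'=\eps R_{k+1}-\eps'R_{k+1}'$. Since $b_{\ell-k}\ge\frac{k+3}2$ for $0\le k\le\ell$, Lemma~\ref{lem:gronwall}(a), \eqref{eq:bound} and the induction hypothesis show that the source is $O(\eps+\eps')$ in $\cF$, locally uniformly in $t$. By Lemma~\ref{lem:gronwall}(b) with $b=0$, so is $D$. Hence $r^N_\ell$ converges locally uniformly to some $\xi_\ell$.

Fatou's lemma and \eqref{eq:bound} give $\norm{\xi_\ell(t)}_{b_\ell}\le B_\ell(t)$. Each block of $R_k=G^{(k)}+\eps R_{k+1}$ tends to the corresponding block of $G^{(k)}$ in norm, uniformly in $t$. We may thus pass to the limit in each component of \eqref{eq:r}, and find that $\xi_\ell$ solves \eqref{eq:xi}.
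\medskip

\noindent\textbf{Step 3: the next error.} Subtract \eqref{eq:xi} from \eqref{eq:r} and use \eqref{eq:R}:
\[
\ii\partial_t(r^N_\ell-\xi_\ell)=R_0(r^N_\ell-\xi_\ell)+\eps\sum_{k=0}^\ell R_{k+1}\,\xi_{\ell-k}.
\]
So $r^N_{\ell+1}=(r^N_\ell-\xi_\ell)/\eps$ solves \eqref{eq:r} at level $\ell+1$, which closes the induction. By construction,
\[
U_N(t,0)\xi-\sum_{\ell<p}\eps^\ell\xi_\ell(t)=\eps^p\,r^N_p(t).
\]
As $b_p=0$, the first inequality in \eqref{eq:bound} at level $p$ implies \eqref{eq:prop}.
\medskip

\noindent\textbf{Step 4: uniqueness.} Suppose that two solutions of the system agree below level $\ell$. Their difference $\psi$ at level $\ell$ has $\psi(0)=0$ and solves $\ii\partial_t\psi=G^{(0)}\psi=G_N\psi-\eps R_1\psi$ for every $N$. Lemma~\ref{lem:gronwall} with $p=1$ and $b=-\frac32$ yields
\[
\norm{(1+\cN)^{-3/2}\psi(t)}\le\eps\kappa|t|\,\e^{\kappa|t|}\sup_{|s|\le|t|}\norm{\psi(s)}.
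\]
Letting $N\to\infty$ gives $\psi=0$.\qed

\subsection{Proof of Theorem \ref{thm:main}}

Apply Proposition~\ref{prop:main} to $\xi=\chi_j(0)$ with $p=a+1-j$, and call the resulting coefficients $\xi_{j,\ell}$. They lie in $\cF_{\perp\varphi(0)}$, because $U_N$ and the recursion \eqref{eq:recursion} preserve this closed subspace. By linearity, $\eta_\ell:=\sum_{j=0}^\ell\xi_{j,\ell-j}$ solves
\[
\ii\partial_t\eta_\ell=\sum_{k=0}^\ell G^{(k)}\eta_{\ell-k},\qquad\eta_\ell(0)=\chi_\ell(0).
\]
Thus $\chi_\ell(t)=\Gamma(t)\eta_\ell(t)\in\cF_{\perp\varphi(t)}$ solves \eqref{eq:hierarchy}, and it is the only solution by Step~4.

By Lemma~\ref{lem:frame},
\[
\begin{split}
\Gamma(t)^*\Big(\chiN(t)-\sum_{\ell=0}^a\eps^\ell\chi_\ell(t)\Big)
={}&U_N(t,0)\Big(\chiN(0)-\sum_{j=0}^a\eps^j\chi_j(0)\Big)\\
&+\sum_{j=0}^a\eps^j\Big(U_N(t,0)\chi_j(0)-\sum_{\ell=0}^{a-j}\eps^\ell\xi_{j,\ell}(t)\Big).
\end{split}
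\]
Apply $P_N$, which commutes with $\Gamma$ and $U_N$. The first term then has norm $\cE_N(0)$, and \eqref{eq:prop} bounds the others. This proves \eqref{eq:main}. The two norms in \eqref{eq:error} agree because $\fU_{N,t}$ is unitary, so (b) holds.

Part (c) follows from Lemma~\ref{lem:data} and the inequality $A(\e^x-1)\le\e^{Ax}-1$ for $A\ge1$, $x\ge0$. One can take $C(a)=2\kappa(a+1)\max\{1,A_a\}$.

It remains to put the corrections in the form \eqref{eq:duhamel}. Use Proposition~\ref{prop:main} with $p=1$ and an arbitrary initial time $s$. By density, it shows that $U_N(t,s)$ converges strongly, locally uniformly in $(t,s)$. The limit $U_\infty(t,s)$ is strongly continuous, isometric and obeys the composition law, so it is unitary. Its orbits solve $\ii\partial_t\psi=G^{(0)}\psi$, and Step~4 shows that they are the only solutions. Hence $\cU(t,s)=\Gamma(t)U_\infty(t,s)\Gamma(s)^*$ is the propagator of $\bH^{(0)}$.

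The source $f=\sum_{k=1}^\ell G^{(k)}\eta_{\ell-k}$ has continuous components. It is locally bounded in $\cF$ by Lemma~\ref{lem:gronwall}(a) and the moment bounds of Proposition~\ref{prop:main}. By Fubini's theorem,
\[
U_\infty(t,0)\chi_\ell(0)-\ii\int_0^tU_\infty(t,s)f(s)\,\dd s
\]
solves the same initial value problem as $\eta_\ell$. The two coincide by Step~4, which is \eqref{eq:duhamel}.\qed

\appendix
\section{Derivation of the Excitation Hamiltonian}\label{app}

We prove Lemma~\ref{lem:frame} by the computation of \cite{LNS,BPPS}, performed in the moving frame. The definition of $W$ gives
\[
H^N=\sum_jh_j(t)+\mathcal W(t),\qquad\mathcal W=\lN\sum_{i<j}W(x_i,x_j).
\]
Therefore $(u(t)^*)^{\otimes N}\Psi^N(t)$ evolves with the bounded generator $(u^*)^{\otimes N}\mathcal W\,u^{\otimes N}$. No domain question arises, since both $u(t)^{\otimes N}$ and $\e^{-\ii tH^N}$ have bounded generators once the free evolution is factored out. By \eqref{eq:decomp}, we have $\fU_{N,t}\,u(t)^{\otimes N}=\Gamma(t)\fU_{N,0}$. So it suffices to show that $\fU_{N,t}\mathcal W\fU_{N,t}^*=\bI_N$ on $P_N\cF_{\perp\varphi(t)}$.

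Choose an orthonormal basis $(e_i)_{i\ge0}$ with $e_0=\varphi(t)$, and write $a_i=a(e_i)$. Then
\[
\mathcal W=\frac{\lN}2\sum_{i,j,k,l}W_{ijkl}\,\ad_i\ad_ja_ka_l,\qquad W_{ijkl}=\langle e_i\otimes e_j,W\,e_k\otimes e_l\rangle.
\]
The function $W$ is symmetric and $\int W(x,y)|\varphi(y)|^2\dd y=0$, so $W_{i0k0}=W_{0j0l}=0$ for all indices. In $W_{0jk0}$ and $W_{ij00}$ with $i,j,k\ge1$, orthogonality allows us to replace $W$ by $v(x-y)$. Collecting the remaining terms,
\[
\mathcal W=\lN\Big(\bK_1\,\ad_0a_0+\bK_4+\big(\bK_2\,a_0a_0+\bK_3\,a_0+\hc\big)\Big).
\]
The operators $\bK_j$ commute with $a_0$ and $\ad_0$. On the $n$-th summand of \eqref{eq:decomp}, the operators $\ad_0a_0$, $a_0a_0$ and $a_0$ produce the factors $N-n$, $\sqrt{(N-n)(N-n-1)}$ and $\sqrt{N-n}$. Since $\lN(N-n)=1-\eps^2(n-1)$ and $\lN(N-n-1)=1-\eps^2n$, we obtain \eqref{eq:I} at $z=\eps$.\qed

\end{document}
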